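\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ul}{u^{\mathrm{lin}}}
\newcommand{\pc}{p_{\mathrm{crit}}}
\newcommand{\pK}{p_{\mathrm{K}}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Critical exponent and sharp lifespan estimates for the multi-dimensional semilinear plate and $\sigma$-evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the critical exponent for $u_{tt}+(-\Delta)^{\sigma}u=|u|^p$ with small, regular and integrable data, for every $\sigma>1$ and every dimension $n\geqslant2$. It is the larger of the Kato-type exponent $\frac{n+\sigma}{(n-\sigma)_+}$, known to be critical in low dimensions, and the positive root of
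\[
np^2-(n+2+2\sigma)p-2(\sigma-1)=0.
\]
For the plate equation ($\sigma=2$) this root is the critical exponent exactly when $n\geqslant5$. In the new range of exponents, every sufficiently small multiple of a non-trivial datum leads to blow-up, with no sign condition, and we obtain matching upper and lower bounds for the lifespan. For plates with $5\leqslant n\leqslant13$ we also prove blow-up at the critical exponent itself.

\medskip
\noindent\textbf{AMS Classification (2020)} 35B33, 35B44, 35L76, 35A01, 74K20
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background for the semilinear $\sigma$-evolution equations}
Small transverse vibrations of a thin elastic plate are governed by the operator $\partial_t^2+\Delta^2$. Together with the wave operator, it belongs to the family of $\sigma$-evolution operators, whose basic semilinear problem is
\begin{align}\label{Eq}
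\begin{cases}
u_{tt}+(-\Delta)^{\sigma}u=|u|^p,&x\in\R^n,\ t>0,\\
(u,u_t)(0,x)=\varepsilon(u_0,u_1)(x),&x\in\R^n,
\end{cases}
\end{align}
with $p>1$ and small $\varepsilon>0$. The \emph{critical exponent} separates the powers for which small data give global solutions from those for which arbitrarily small data may blow up.

For $\sigma=1$, finding this exponent was the content of the Strauss conjecture \cite{Strauss}. Kato \cite{Kato} proved blow-up for $p\leqslant\frac{n+1}{n-1}$, but the true threshold is larger: it is the positive root of $(n-1)p^2-(n+1)p-2=0$. See \cite{John,Sideris,GLS,YZ} and their references, and \cite{Radial} for recent work on strongly damped waves.

For $\sigma>1$ much less is known. The test function method \cite{MP,DF} gives blow-up when $\int u_1\dd x>0$ and $p$ does not exceed
\[
\pK:=\frac{n+\sigma}{n-\sigma}\qquad(\pK:=+\infty\ \text{ if }\ n\leqslant\sigma).
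\]
Ebert and Louren\c{c}o \cite{EL} showed by $L^m-L^r$ estimates that $\pK$ is critical for \eqref{Eq} in low dimensions. D'Abbicco and Ebert \cite{DE} found the same exponent in the presence of a non-effective structural damping, for $\sigma<n\leqslant\bar n(\sigma)$, where
\[
\bar n(\sigma):=\tfrac12\Big(3\sigma-2+\sqrt{(3\sigma-2)^2+8\sigma}\Big).
\]
For plates this range consists of $n=3$ and $n=4$. As far as we know, the critical exponent of \eqref{Eq} has remained open for $n>\bar n(\sigma)$, and no blow-up above $\pK$ was known for small, regular and integrable data.

\subsection{Motivations and difficulties}
A related low-frequency singularity appears in the work of Chen and Ikehata \cite{CI} on linear thermoelasticity. Their leading multiplier is a difference of two waves divided by $|\xi|^2$. Earlier papers had absorbed such singularities into negative order assumptions on the data. They instead keep $L^1$ data and use the cancellation between the two waves in a frequency zone that shrinks with time. In this zone a datum with non-zero mean makes the solution grow.

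The propagator of \eqref{Eq} has the same structure:
\begin{align}\label{K}
K(t):=\frac{\sin(t|D|^{\sigma})}{|D|^{\sigma}}=\frac{\ee^{it|D|^{\sigma}}-\ee^{-it|D|^{\sigma}}}{2i|D|^{\sigma}}.
\end{align}
Here the singularity cannot be removed by assumptions on the data, because $K(t)$ also acts on $|u|^p$, whose mean is always positive. This suggests two questions.
\begin{itemize}
\item In the zone $t|\xi|^{\sigma}\leqslant1$ the two groups in \eqref{K} cancel, and $K(t)$ acts like multiplication by $t$. In the zone $t|\xi|^{\sigma}\geqslant1$ they disperse. The exponent $\pK$ takes only the first zone into account.
\begin{center}
\textbf{Question I}: \emph{Is $\pK$ critical in high dimensions? If not, what replaces it?}
\end{center}
\item For $\sigma=1$, blow-up beyond Kato's exponent relies on the finite propagation speed and on positivity, either of the fundamental solution or of exponential free solutions. These tools are not available for plates.
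\begin{center}
\textbf{Question II}: \emph{How can blow-up above $\pK$ be detected, and when does it occur?}
\end{center}
\end{itemize}

\subsection{Main purposes of this paper}
We answer both questions. Throughout the paper we put
\begin{align}\label{kappa}
\kappa:=\sigma\,\frac{p+1}{p-1},\qquad h:=\frac{np}{2}-1,\qquad k:=\min\{n,h\}.
\end{align}
The following heuristic explains these numbers. The dispersive zone carries a wave of size $\varepsilon R^{-n/2}$ through the region $|x|\approx t\approx R$. Through the source $|u|^p$, this wave leaves behind a positive velocity of size $\varepsilon^pR^{-h}$. That velocity has frequency $R^{-1}$, so it stays in the cancellation zone until the much later time $R^{\sigma}$. The equation thus creates for itself a slowly decaying datum $\varepsilon^p|x|^{-h}$. Slowly decaying data are known to cause blow-up in related models \cite{Asakura,II}, and the scale-invariant decay of the velocity in \eqref{Eq} is $|x|^{-\kappa}$. One therefore expects blow-up for $h<\kappa$, in addition to the known range $n<\kappa$.

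Accordingly, let $p_*$ be the positive root of
\[
\Lambda(p):=2(p-1)(\kappa-h)=-np^2+(n+2+2\sigma)p+2(\sigma-1),
\]
and define
\[
\pc:=\max\{\pK,p_*\}.
\]
Then $p<\pc$, $p=\pc$ and $p>\pc$ correspond to $k<\kappa$, $k=\kappa$ and $k>\kappa$, respectively. Our contributions are as follows.
\begin{itemize}
\item We prove that $\pc$ is the critical exponent for all $\sigma>1$ and $n\geqslant2$, and we find the order of the lifespan below it, apart from at most one value of $p$.
\item For plates with $5\leqslant n\leqslant13$, we prove blow-up at $p=p_*$.
\end{itemize}

\paragraph{Notation} From now on $\sigma>1$ and $n\geqslant2$. The data $u_0,u_1$ are real-valued and belong to $W^{n+1,1}(\R^n)\subset L^1\cap L^{\infty}$. The constants in $\lesssim$, $\gtrsim$ and $\approx$ may depend on $n,\sigma,p$, the data and fixed auxiliary choices, but not on $t$ or $\varepsilon$. We write $\jb{x}=(1+|x|^2)^{1/2}$, $p'=\frac{p}{p-1}$ and $P_f=\int_{\R^n}f\dd x$. Double integrals are taken with respect to $\dd x\dd t$, over $[0,+\infty)\times\R^n$ unless a subset is indicated. The class $\mathcal S_0$ consists of all $\psi$ with $\widehat\psi\in\mathcal C_0^{\infty}(\R^n\setminus\{0\})$, and $\Pi_{\lambda}$, $\lambda\in2^{\mathbb Z}$, are the Littlewood--Paley projections onto $|\xi|\approx\lambda$. Finally,
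\[
\ul(t):=\cos(t|D|^{\sigma})u_0+K(t)u_1.
\]

\section{Main results}
We call $r\in[\max\{2,p\},+\infty)$ \emph{admissible} if $a:=n/r$ satisfies
\begin{align}\label{Adm}
\frac{(p-1)a}{\sigma}<\min\Big\{2,\ 1+\frac n2-a,\ 1-\frac n2+pa\Big\}.
\end{align}
A \emph{solution} of \eqref{Eq} on $[0,T)$ is a function $u\in\mathcal C([0,T),L^r)$, for some admissible $r$, such that
\begin{align}\label{Duhamel}
u(t)=\varepsilon\ul(t)+\int_0^tK(t-s)|u(s)|^p\dd s.
\end{align}
Admissible exponents exist for every $p$ in the theorems below. By Lemma \ref{Lem-Local}, solutions exist locally, are unique and do not depend on $r$. The \emph{lifespan} $T_{\varepsilon}$ is the supremum of all $T$ for which a solution exists on $[0,T)$.

\subsection{Results for the non-critical cases}
\begin{theorem}\label{Thm-Global}
Let $p>\pc$, and let $p\leqslant\frac{n+2\sigma}{n-2\sigma}$ if $n>2\sigma$. There is an admissible $r$ such that, for all sufficiently small $\varepsilon$, the problem \eqref{Eq} has a unique solution $u\in\mathcal C([0,+\infty),L^r)$. It satisfies
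\[
\|u(t)\|_{L^r}\lesssim\varepsilon\,t^{-\frac{2}{p-1}+\frac{n}{\sigma r}}\quad\text{for}\ \ t>0.
\]
\end{theorem}

\begin{theorem}\label{Thm-Sub}
Let $1<p<\pc$. The following statements hold for all sufficiently small $\varepsilon$.
\begin{itemize}
\item[(i)] If $np+2>2\sigma(p+1)$ and $(u_0,u_1)\neq(0,0)$, then $p<p_*$ and
\[
T_{\varepsilon}\approx\varepsilon^{-\frac{2\sigma p(p-1)}{\Lambda(p)}}.
\]
\item[(ii)] If $np+2\leqslant2\sigma(p+1)$ and $P_{u_1}>0$, then $p<\pK$ and
\[
T_{\varepsilon}\lesssim\varepsilon^{-\frac{\sigma(p-1)}{\sigma(p+1)-n(p-1)}}.
\]
The reverse estimate also holds if $np+2<2\sigma(p+1)$.
\end{itemize}
\end{theorem}

\begin{remark}
Since $\Lambda(1+4\sigma/n)=-8\sigma(\sigma-1)/n<0$, we have $p_*<1+4\sigma/n$. Hence the range in Theorem \ref{Thm-Global} is non-empty whenever $n>\sigma$, and the two theorems identify $\pc$ as the critical exponent. Moreover,
\[
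p_*>\pK\iff\pK<2+\frac2n\iff n>\bar n(\sigma).
\]
Thus the number $\bar n(\sigma)$, a hypothesis in \cite{DE}, is the exact dimension beyond which $\pK$ fails to be critical for \eqref{Eq}.
\end{remark}

\begin{remark}
The two cases in Theorem \ref{Thm-Sub} come from the identity
\begin{align}\label{Identity}
(\kappa-h)-p(\kappa-n)=\frac{np}{2}+1-\sigma(p+1).
\end{align}
It shows that the whole new range $\pK\leqslant p<p_*$ belongs to case (i), where no sign condition is needed. For plates with $n\geqslant6$, case (i) covers every $p\in(1,\pc)$. The upper bound in (ii) is the one given by the usual test function method.
\end{remark}

\subsection{Results for the critical case}
\begin{theorem}\label{Thm-Crit}
Let $p=\pc$. Then $T_{\varepsilon}<+\infty$ for all sufficiently small $\varepsilon$ in each of the following cases:
\begin{itemize}
\item[(i)] $\sigma=2$, $5\leqslant n\leqslant13$ and $(u_0,u_1)\neq(0,0)$;
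\item[(ii)] $\sigma<n\leqslant\bar n(\sigma)$ and $P_{u_1}>0$.
\end{itemize}
\end{theorem}

\begin{remark}
In (ii) we have $p=\pK$. This case is known \cite{MP,DF}, and we include its short proof for completeness. Case (i) contains the quadratic plate equation in $\R^7$, where $p_*=2$ and $\pK=9/5$.
\end{remark}

\section{Estimates for the linear problem}
\subsection{Estimates in the cancellation zone and the dispersive zone}
Let $\psi\in\mathcal S_0$ and $w(t)=\ee^{\pm it|D|^{\sigma}}\psi$. Since $\sigma>1$, the gradient and the Hessian determinant of $|\xi|^{\sigma}$ do not vanish for $\xi\neq0$. By stationary and non-stationary phase \cite[Chapter VIII]{Stein}, there is $c_0=c_0(\psi)\in(0,1)$ such that, for $t\geqslant0$ and every $N$,
\begin{align}\label{Pointwise}
|w(t,x)|+|w_t(t,x)|\lesssim\begin{cases}(1+t+|x|)^{-n/2}&\text{for all }x,\\(1+t+|x|)^{-N}&\text{if }|x|\notin[c_0t,t/c_0].\end{cases}
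\end{align}
In particular,
\begin{align}\label{wLq}
\|w(t)\|_{L^q}\lesssim\jb{t}^{\frac nq-\frac n2}\quad\text{for}\ \ 1\leqslant q\leqslant+\infty.
\end{align}
Estimate \eqref{LmLr} below is known \cite{Miyachi,EL}. We derive it together with \eqref{LinDecay} by separating the two zones.

\begin{prop}\label{Prop-Linear}
Let $1\leqslant m<r<+\infty$ and $\mu:=n\max\{\frac1r-\frac12,\frac12-\frac1m\}$. If $\frac n\sigma(\frac1m-\frac1r)+\mu<1$, then
\begin{align}\label{LmLr}
\|K(t)f\|_{L^r}\lesssim t^{1-\frac n\sigma(\frac1m-\frac1r)}\|f\|_{L^m}\quad\text{for}\ \ t>0.
\end{align}
Moreover, for $2\leqslant q<+\infty$ and $b=n/q$ we have $\ul\in\mathcal C([0,+\infty),L^q)$ and
\begin{align}\label{LinDecay}
\|\ul(t)\|_{L^q}\lesssim\jb{t}^{\max\{b-\frac n2,\ 1-\frac{n-b}{\sigma}\}},
\end{align}
with an additional factor $\ln(\ee+t)$ if the two exponents coincide.
\end{prop}
\begin{proof}
By \eqref{wLq} and the Plancherel theorem, the norms of $\ee^{\pm it|D|^{\sigma}}\Pi_1$ from $L^1$ to $L^1$, from $L^1$ to $L^{\infty}$ and from $L^2$ to $L^2$ are $O(\jb{t}^{n/2})$, $O(\jb{t}^{-n/2})$ and $O(1)$. Interpolation, duality and scaling give
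\begin{align}\label{Dyadic1}
\|\ee^{\pm it|D|^{\sigma}}\Pi_{\lambda}\|_{L^m\to L^r}\lesssim\lambda^{\frac nm-\frac nr}(1+t\lambda^{\sigma})^{\mu}
\end{align}
for all $1\leqslant m\leqslant r\leqslant+\infty$. When $t\lambda^{\sigma}\leqslant1$ we use the cancellation in the form $K(t)=\int_0^t\cos(s|D|^{\sigma})\dd s$. When $t\lambda^{\sigma}\geqslant1$ we estimate the two groups in \eqref{K} separately. In both zones,
\begin{align}\label{Dyadic2}
\|K(t)\Pi_{\lambda}\|_{L^m\to L^r}\lesssim t\,\lambda^{\frac nm-\frac nr}(1+t\lambda^{\sigma})^{\mu-1}.
\end{align}
Under our hypothesis this is summable in $\lambda$, and the sum gives \eqref{LmLr}.

Next we use \eqref{Dyadic1} and \eqref{Dyadic2} with $(m,r)=(1,q)$, so that $\mu=b-n/2\leqslant0$, together with $\|\Pi_{\lambda}u_j\|_{L^1}\lesssim(1+\lambda)^{-n-1}$. The series for $\ul(t)$ converges in $L^q$ locally uniformly in $t$, which gives the continuity. Let $t\geqslant1$. The frequencies $\lambda\leqslant t^{-1/\sigma}$ contribute $O(t^{1-(n-b)/\sigma})$, and the frequencies $\lambda\geqslant1$ contribute $O(t^{b-n/2})$. The remaining ones contribute at most a constant times
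\[
t^{b-\frac n2}\sum_{t^{-1/\sigma}\leqslant\lambda\leqslant1}\lambda^{n-b+\sigma(b-\frac n2-1)}.
\]
The end terms of this geometric sum have the two sizes just found, and there are $O(\ln(\ee+t))$ terms. This proves \eqref{LinDecay}.
\end{proof}

For admissible $r=n/a$, condition \eqref{Adm} says precisely that \eqref{LmLr} applies with $m=r/p$ and has an integrable singularity at $t=0$:
\begin{align}\label{gamma}
\|K(t)f\|_{L^r}\lesssim t^{\gamma}\|f\|_{L^{r/p}},\qquad\gamma:=1-\frac{(p-1)a}{\sigma}>-1.
\end{align}
We shall combine this with the elementary bound
\begin{align}\label{Conv}
\int_0^t(t-s)^{\gamma}\jb{s}^{\theta}\dd s\lesssim\begin{cases}\jb{t}^{\gamma+\theta+1}&\text{if }\theta>-1,\\\jb{t}^{\gamma}\ln(\ee+t)&\text{if }\theta=-1.\end{cases}
\end{align}

\subsection{A lower bound in the dispersive zone}
For $\psi\in\mathcal S_0$ and $w(t)=\ee^{-it|D|^{\sigma}}\psi$, put
\[
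B(w):=\int_{\R^n}\big(u_1w(0)-u_0w_t(0)\big)\dd x=\int_{\R^n}\big(u_1\psi+iu_0|D|^{\sigma}\psi\big)\dd x.
\]
If $B(w)=0$ for every real $\psi\in\mathcal S_0$, then taking real and imaginary parts gives $\widehat u_0=\widehat u_1=0$ away from the origin. Hence \emph{for non-trivial data we can choose $\psi$ with $B(w)\neq0$}. With $c_0=c_0(\psi)$ from \eqref{Pointwise}, let
\[
\Omega_{R,\rho}:=\{(t,x):\ R\rho\leqslant t\leqslant2R\rho,\ \ c_0R\leqslant|x|\leqslant2R/c_0\},\qquad\Omega_R:=\Omega_{R,1}.
\]
We also fix a smooth $\chi:[0,+\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,+\infty)$.

\begin{lemma}\label{Lem-Lower}
If $B(w)\neq0$, then $\iint_{\Omega_R}|\ul|\gtrsim R^{1+n/2}$ for $R\gg1$.
\end{lemma}
\begin{proof}
Testing the free equation with $\chi(t/R)w$ gives
\[
B(w)=\iint\ul\big(2R^{-1}\chi'(t/R)w_t+R^{-2}\chi''(t/R)w\big).
\]
By \eqref{Pointwise} and $\|\ul(t)\|_{L^2}\lesssim\jb{t}$, the integral outside $\Omega_R$ tends to zero as $R\to+\infty$. The integral over $\Omega_R$ is at most $CR^{-1-n/2}\iint_{\Omega_R}|\ul|$.
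\end{proof}

\section{Existence for the semilinear problem}
\subsection{Pretreatment by the local theory}
\begin{lemma}\label{Lem-Local}
For each admissible $r$, equation \eqref{Duhamel} has a unique maximal solution in $\mathcal C([0,T),L^r)$, and its $L^r$ norm is unbounded if $T<+\infty$. Solutions for two admissible exponents coincide as long as both exist.
\end{lemma}
\begin{proof}
By \eqref{Dyadic2}, $K(t):L^{r/p}\to L^r$ is continuous in $t>0$. Suppose that $u$ is known and bounded in $L^r$ on $[0,t_0)$, where $t_0\geqslant0$. For $t\geqslant t_0$ the equation reads $u(t)=U(t)+\int_{t_0}^tK(t-s)|u(s)|^p\dd s$. By \eqref{gamma}, the known term $U$ is continuous in $L^r$, and $U(t_0)$ is the left limit of $u$ if $t_0>0$. Since
\[
\big\||u|^p-|v|^p\big\|_{L^{r/p}}\lesssim(\|u\|_{L^r}+\|v\|_{L^r})^{p-1}\|u-v\|_{L^r},
\]
the contraction principle gives existence and uniqueness on a short interval beyond $t_0$. This proves the first assertion.

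The same contraction works in $L^{r_1}\cap L^{r_2}$. Thus two solutions that agree up to $t_0$ and exist beyond $t_0$ agree on a longer interval.
\end{proof}

\begin{lemma}\label{Lem-Adm}
If $p<\pc$, then $r=n/a$ with $a=k/p$ is admissible. If $p=\pc$, then $r=n/a$ is admissible for every $a<k/p$ sufficiently close to $k/p$.
\end{lemma}
\begin{proof}
Let $a=k/p$. Then $0<a\leqslant\min\{\frac np,\frac n2-\frac1p\}$, so $r\geqslant\max\{2,p\}$. Since $k\leqslant\kappa$,
\[
\frac{(p-1)a}{\sigma}\leqslant1+\frac1p\leqslant\min\Big\{2,\ 1+\frac n2-a\Big\}.
\]
The first inequality is strict if $k<\kappa$, and it becomes strict when $a$ is decreased. The third entry in \eqref{Adm} equals $1+n/2\geqslant2$ if $k=n$, and $(p-1)n/2$ if $k=h$. In both cases it is strictly larger than $(p-1)a/\sigma$.
\end{proof}

\subsection{Global existence: proof of Theorem \ref{Thm-Global}}
Here $\kappa<\min\{n,h\}$. Put
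\[
a_1=\frac{\sigma(n-2)}{2((\sigma-1)p+1)},\quad a_2=\frac{\sigma(n+2)}{2(p-1+\sigma)},\quad a_3=\frac{2\sigma}{p-1},\quad a_4=\frac{\sigma}{\sigma-1}\Big(\frac n2-\frac{2}{p-1}\Big),
\]
and $\alpha:=\frac{2}{p-1}-\frac a\sigma$. Condition \eqref{Adm} is equivalent to $a_1<a<\min\{a_2,a_3\}$, and $a<a_4$ is equivalent to $\alpha<\frac n2-a$. We claim that there is $a$ with
\begin{align}\label{Choice}
\max\Big\{\frac\kappa p,\ a_1\Big\}<a<\min\Big\{\frac n2,\ \frac np,\ a_2,\ a_3,\ a_4\Big\}.
\end{align}

First, $\frac\kappa p<\min\{\frac np,\frac n2-\frac1p\}$. At $a=\kappa/p$ we have $(p-1)a/\sigma=1+1/p$ and $\alpha=1/p$. Hence $\kappa/p$ is smaller than all five numbers on the right of \eqref{Choice}.

Next, $a_1<n/2$. The inequalities $a_1<a_2$, $a_1<a_3$ and $a_1<n/p$ are equivalent, respectively, to
\begin{align}\label{Upper-p}
\begin{gathered}
(2n-\sigma n-2\sigma)(p-1)<4\sigma,\qquad(n+2-4\sigma)(p-1)<4\sigma,\\
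(2n-\sigma n-2\sigma)p<2n.
\end{gathered}
\end{align}
Both $2n-\sigma n-2\sigma$ and $n+2-4\sigma$ are smaller than $n-2\sigma$. So \eqref{Upper-p} is trivial for $n\leqslant2\sigma$. For $n>2\sigma$ it follows from $(n-2\sigma)(p-1)\leqslant4\sigma$ and $(n-2\sigma)p\leqslant n+2\sigma<2n$.

It remains to check $a_1<a_4$. As $a_1$ is non-increasing and $a_4$ is increasing in $p$, it suffices to take $p=p_*$. There $a_4=\frac n2-\frac1p$, and
\[
\frac{(p-1)a_4}{\sigma}<\frac{(p-1)n}{2}=1-\frac n2+pa_4,
\]
which means $a_4>a_1$. The claim is proved.

Fix $a$ as in \eqref{Choice}. Then $r=n/a$ is admissible, $0<p\alpha<1$ and $\gamma+1=(p-1)\alpha$. Both exponents in \eqref{LinDecay} with $b=a$ are smaller than $-\alpha$, because $a<a_4$ and $\kappa<n$. Thus $t^{\alpha}\|\ul(t)\|_{L^r}\lesssim1$.

As in \cite{Strauss,CW}, we use the weighted norm $M(t):=\sup_{s\leqslant t}s^{\alpha}\|u(s)\|_{L^r}$. From \eqref{gamma} and $\int_0^t(t-s)^{\gamma}s^{-p\alpha}\dd s=Ct^{-\alpha}$ we get
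\[
M(t)\leqslant C\varepsilon+CM(t)^p.
\]
Since $M$ is continuous and $M(0)=0$, it follows that $M\leqslant2C\varepsilon$ for small $\varepsilon$. By Lemma \ref{Lem-Local} the solution is global.\qed

\begin{remark}\label{Rem-Large}
The upper bound on $p$ entered only through \eqref{Upper-p}. For plates, Theorem \ref{Thm-Global} therefore holds for all $p>\pc$ if $n\leqslant6$, and for $\pc<p<\frac{n+2}{n-6}$ if $n\geqslant7$.
\end{remark}

\subsection{Sharp lower bound estimates for the lifespan}
Let $p<\pc$, $a=k/p$ and $r=n/a$.

\subsubsection{The case $np+2>2\sigma(p+1)$}
By \eqref{Identity} we have $\kappa-h>p(\kappa-n)$. If $h\geqslant n$, then $\kappa>k=n$ and $\kappa-n\geqslant\kappa-h>p(\kappa-n)$, which is impossible. Therefore $k=h<\min\{n,\kappa\}$, so $p<p_*$, and
\begin{align}\label{CaseI}
a=\frac n2-\frac1p,\qquad\delta:=\frac{\kappa-h}{\sigma}>0,\qquad\gamma=-\frac1p+\frac{\delta}{p'},\qquad a-\frac n2>1-\frac{n-a}{\sigma}.
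\end{align}
The last inequality restates $np+2>2\sigma(p+1)$. Since $p/\delta=2\sigma p(p-1)/\Lambda(p)$, the next result contains the lower bound in Theorem \ref{Thm-Sub} (i).

\begin{prop}\label{Prop-Approx}
There is $c>0$ such that, for small $\varepsilon$, the solution exists in $L^r$ on $[0,c\varepsilon^{-p/\delta}]$ and satisfies there
\[
\|u(t)-\varepsilon\ul(t)\|_{L^r}\lesssim\varepsilon^p\jb{t}^{\gamma}.
\]
\end{prop}
\begin{proof}
Let $v=u-\varepsilon\ul$. Write $|u|^p=f+g$, where $f$ is the restriction of $|u|^p$ to the set $\{|v|\leqslant\varepsilon|\ul|\}$. Then $f\leqslant(2\varepsilon|\ul|)^p$ and $g\leqslant(2|v|)^p$.

Estimating $f$ in $L^{r/p}$ would lose a logarithm, so we use two neighboring exponents. For $\tau>0$ define $m_{\pm}$ by $n/m_{\pm}=p(a\pm\tau)$. The inequalities $0<pa<n$, $a<n/2$, \eqref{Adm} and the last one in \eqref{CaseI} are strict. Hence, for small $\tau$, Proposition \ref{Prop-Linear} gives
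\[
\|K(t)\|_{L^{m_{\pm}}\to L^r}\lesssim t^{\gamma\mp p\tau/\sigma},\qquad\|f(s)\|_{L^{m_{\pm}}}\lesssim\varepsilon^p\jb{s}^{-1\pm p\tau},
\]
with $\gamma-p\tau/\sigma>-1$. If $t^{1/\sigma}\leqslant t/2$, we use $m_+$ for $s\leqslant t^{1/\sigma}$ and $m_-$ for larger $s$. The contribution of $f$ to $\|v(t)\|_{L^r}$ is then at most a constant times
\[
\varepsilon^p\int_0^{t^{1/\sigma}}(t-s)^{\gamma-\frac{p\tau}{\sigma}}\jb{s}^{-1+p\tau}\dd s+\varepsilon^p\int_{t^{1/\sigma}}^t(t-s)^{\gamma+\frac{p\tau}{\sigma}}\jb{s}^{-1-p\tau}\dd s\lesssim\varepsilon^pt^{\gamma}.
\]
The remaining times form a bounded set, on which this contribution is $O(\varepsilon^p)$.

For $g$ we use \eqref{gamma}, \eqref{Conv} and $p\gamma+1=(p-1)\delta>0$. Altogether, $M(t):=\sup_{s\leqslant t}\jb{s}^{-\gamma}\|v(s)\|_{L^r}$ satisfies
\[
M(t)\leqslant C\varepsilon^p+C\jb{t}^{(p-1)\delta}M(t)^p,\qquad M(0)=0.
\]
By continuity, $M(t)\leqslant2C\varepsilon^p$ as long as $\varepsilon^p\jb{t}^{\delta}$ stays below a small constant. Lemma \ref{Lem-Local} completes the proof.
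\end{proof}

\subsubsection{The case $np+2\leqslant2\sigma(p+1)$}
Now $p(\kappa-n)\geqslant\kappa-h$ by \eqref{Identity}. One of $\kappa-n$ and $\kappa-h$ is positive, so $\kappa>n$, that is, $p<\pK$.

Suppose that $np+2<2\sigma(p+1)$. Then
\[
\nu:=1-\frac{n-a}{\sigma}>-\frac1p\geqslant a-\frac n2.
\]
Indeed, the strict inequality restates our assumption if $k=h$, and it restates $n<\kappa$ if $k=n$. Thus $\|\ul(t)\|_{L^r}\lesssim\jb{t}^{\nu}$. Also $\gamma+1+(p-1)\nu=(p-1)(\kappa-n)/\sigma$. By \eqref{gamma} and \eqref{Conv}, the function $M(t):=\sup_{s\leqslant t}\jb{s}^{-\nu}\|u(s)\|_{L^r}$ satisfies
\[
M(t)\leqslant C\varepsilon+C\jb{t}^{(p-1)(\kappa-n)/\sigma}M(t)^p,\qquad M(0)\leqslant C\varepsilon.
\]
The continuity argument gives $T_{\varepsilon}\gtrsim\varepsilon^{-\sigma/(\kappa-n)}$, which is the lower bound in Theorem \ref{Thm-Sub} (ii).

\section{Blow-up for the semilinear problem}
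\subsection{Pretreatment by test functions}
By \eqref{Duhamel} and Fubini's theorem, a solution on $[0,T)$ satisfies
\begin{align}\label{Weak}
\iint|u|^p\phi+\varepsilon\int_{\R^n}\big(u_1\phi(0)-u_0\phi_t(0)\big)\dd x=\iint u\,\big(\phi_{tt}+(-\Delta)^{\sigma}\phi\big)
\end{align}
whenever the Fourier transform of $\phi$ in $x$ belongs to $\mathcal C_0^{\infty}([0,T)\times(\R^n\setminus\{0\}))$.

Let $\varphi(x):=\jb{x}^{-n-1}$. The partial sums of $\sum_{\lambda}\Pi_{\lambda}\varphi$ lie in $\mathcal S_0$. They converge to $\varphi$ in $L^q$ for $1<q\leqslant+\infty$, and the same is true after applying $(-\Delta)^{\sigma}$. Hence \eqref{Weak} also holds when $\phi$ is the product of a function in $\mathcal C_0^{\infty}([0,T))$ and a dilate of $\varphi$.

We need the bound $|(-\Delta)^{\sigma}\varphi|\lesssim\varphi$, of the type used in \cite{DF}. The kernel of $\sum_{\lambda\leqslant1}(-\Delta)^{\sigma}\Pi_{\lambda}$ is bounded by $C\sum_{\lambda\leqslant1}\lambda^{n+2\sigma}\jb{\lambda x}^{-n-1}\lesssim\varphi(x)$. For a large integer $N$, the kernel of $\sum_{\lambda>1}(-\Delta)^{\sigma-N}\Pi_{\lambda}$ is also $O(\varphi)$. The bound now follows from $|\Delta^N\varphi|\lesssim\varphi$ and $\varphi*\varphi\lesssim\varphi$.

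\begin{lemma}\label{Lem-Test}
There is $C=C(n,\sigma,p)$ such that, whenever $2R^{\sigma}<T_{\varepsilon}$,
\begin{align}\label{Test}
\frac12\iint_{t\leqslant R^{\sigma}}|u|^p\varphi(x/R)+\varepsilon\int_{\R^n}u_1\varphi(x/R)\dd x\leqslant CR^{n-\kappa}.
\end{align}
\end{lemma}
\begin{proof}
Take $\phi=\chi(t/R^{\sigma})^{\ell}\varphi(x/R)$ with an integer $\ell\geqslant2p'$. Since $\ell-2\geqslant\ell/p$,
\[
|\phi_{tt}+(-\Delta)^{\sigma}\phi|\lesssim R^{-2\sigma}\phi^{1/p}\varphi(x/R)^{1/p'}\mathbf 1_{\{t\leqslant2R^{\sigma}\}}.
\]
By Young's inequality, the right-hand side of \eqref{Weak} is at most $\frac12\iint|u|^p\phi+CR^{n+\sigma-2\sigma p'}$. Finally, $2\sigma p'-\sigma=\kappa$.
\end{proof}

\subsection{Sharp upper bound estimates for the lifespan}
In case (ii) of Theorem \ref{Thm-Sub}, the second term in \eqref{Test} is at least $\varepsilon P_{u_1}/2$ for $R\gg1$. This gives $T_{\varepsilon}\lesssim\varepsilon^{-\sigma/(\kappa-n)}$.

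In case (i) we contradict \eqref{Test} by a lower bound for its first term, as is done for waves in \cite{ISW}. Positivity is replaced by the following observation: this lower bound is needed only at times $t\approx R\ll R^{\sigma}$, when the solution is still close to the free one.

Choose $\psi$ with $B(w)\neq0$. Let $A$ be a large constant, and define $R=R(\varepsilon)$ by
\[
\varepsilon^pR^{\kappa-h}=\varepsilon^pR^{\sigma\delta}=A.
\]
For fixed $A$ and $\varepsilon\to0$, we have $R\to+\infty$ and $\varepsilon^pR^{\delta}=AR^{-(\sigma-1)\delta}\to0$. Hence Proposition \ref{Prop-Approx} applies on $[0,2R]$. By H\"older's inequality and \eqref{CaseI},
\[
\iint_{\Omega_R}|u-\varepsilon\ul|\lesssim\varepsilon^pR^{1+n-a+\gamma}=\varepsilon R^{1+\frac n2}(\varepsilon^pR^{\delta})^{1/p'}=o\big(\varepsilon R^{1+\frac n2}\big).
\]
Lemma \ref{Lem-Lower} now gives $\iint_{\Omega_R}|u|\gtrsim\varepsilon R^{1+n/2}$ for small $\varepsilon$. As $|\Omega_R|\approx R^{n+1}$, H\"older's inequality yields
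\[
\iint_{\Omega_R}|u|^p\geqslant c\,\varepsilon^pR^{n-h}=cAR^{n-\kappa},
\]
where $c>0$ does not depend on $A$.

Suppose that $T_{\varepsilon}>2R^{\sigma}$. On $\Omega_R$ we have $t\leqslant R^{\sigma}$ and $\varphi(x/R)\gtrsim1$, so \eqref{Test} implies
\[
A\leqslant C_1\big(1+\varepsilon R^{\kappa-n}\big)=C_1\big(1+A^{1/p}R^{\kappa-n-(\kappa-h)/p}\big),
\]
with $C_1$ independent of $A$. The exponent of $R$ is negative by \eqref{Identity}. Taking $A=2C_1$ and then $\varepsilon$ small, we reach a contradiction. Therefore
\[
T_{\varepsilon}\leqslant2R^{\sigma}=2A^{1/\delta}\varepsilon^{-p/\delta},
\]
and Theorem \ref{Thm-Sub} is proved.\qed

\subsection{Blow-up at the critical exponent}
We prove Theorem \ref{Thm-Crit} by contradiction. Assume that $T_{\varepsilon}=+\infty$ and put $F:=|u|^p$.

\subsubsection{The plate equation at $p=p_*$}
Let $\sigma=2$ and $5\leqslant n\leqslant13$. Then $\kappa=h$, and
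\begin{align}\label{beta}
\beta:=n-\kappa=\frac{3n-2-\sqrt{n^2+20n+36}}{4}\quad\text{satisfies}\quad0<\beta<\min\Big\{4,\frac n2\Big\}.
\end{align}
Set $d:=|x|+\sqrt t$. Lemma \ref{Lem-Test} and a dyadic summation give, uniformly for $R\geqslant1$ and $\varepsilon\leqslant1$,
\begin{align}\label{Mass}
\iint_{d\leqslant R}F\lesssim R^{\beta},\qquad\iint_{d\geqslant R}Fd^{-n/2}\lesssim R^{\beta-n/2}.
\end{align}
For $\psi\in\mathcal S_0$ and $\rho>0$, let $w=\ee^{it\Delta}\psi$ and $w_{\rho}(t,x):=w(t/\rho^2,x/\rho)$. By \eqref{Pointwise},
\begin{align}\label{wrho}
|w_{\rho}|\lesssim(1+d/\rho)^{-n/2}.
\end{align}
So we may define the amplitude radiated at frequency $1/\rho$ by
\[
\mathcal A_{\psi}(\rho):=\rho^{-\beta}\Big(\varepsilon B(w_{\rho})+\iint Fw_{\rho}\Big).
\]

\medskip
\noindent\underline{Step 1: The amplitudes are $p$-integrable over the scales.}
Fix $\psi$ and $\rho$, and take $\phi=\chi(t/(R\rho))w_{\rho}$ in \eqref{Weak}, with $R\geqslant\rho$. As $R\to+\infty$, the left-hand side tends to $\rho^{\beta}\mathcal A_{\psi}(\rho)$. On the right-hand side, the integral outside $\Omega_{R,\rho}$ tends to zero by \eqref{Pointwise}, \eqref{Mass} and $|u|\leqslant1+F$. The integral over $\Omega_{R,\rho}$ is at most a constant times
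\[
\frac{1}{R\rho^3}\Big(\frac R\rho\Big)^{-n/2}(R^{n+1}\rho)^{1/p'}\Big(\iint_{\Omega_{R,\rho}}F\Big)^{1/p}=\rho^{\beta}\Big(R^{-\beta}\iint_{\Omega_{R,\rho}}F\Big)^{1/p}.
\]
The equality uses $\kappa=np/2-1$ and $\kappa(p-1)=2(p+1)$. Hence, with $C_{\psi}$ independent of $\rho$,
\begin{align}\label{Amplitude}
|\mathcal A_{\psi}(\rho)|^p\leqslant C_{\psi}\liminf_{R\to+\infty}R^{-\beta}\iint_{\Omega_{R,\rho}}F.
\end{align}
We integrate over $1\leqslant\rho\leqslant L$ with respect to $\dd\rho/\rho$. A given point belongs to $\Omega_{R,\rho}$ for a set of $\rho$ of measure at most $\ln2$. For $R\geqslant L$ all these regions lie in $\{d\leqslant(2+2/c_0)R\}$. Fatou's lemma and \eqref{Mass} give a bound independent of $L$, so
\begin{align}\label{Summable}
\int_1^{+\infty}|\mathcal A_{\psi}(\rho)|^p\,\frac{\mathrm d\rho}{\rho}<+\infty\quad\text{for every}\ \ \psi\in\mathcal S_0.
\end{align}

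\medskip
\noindent\underline{Step 2: One amplitude does not vanish.}
Choose $\psi$ with $B(w)\neq0$. Fix $J$ with $J(n/2-\beta)>2$, and let $T_1=\varepsilon^{-J}$. Take $a=\frac n2-\frac1p-\tau$, with $\tau>0$ so small that $r=n/a$ is admissible, $J\tau<2$ and $\beta+p\tau<n/2$. Then $\gamma=-1/p+(p-1)\tau/2$.

Since $\kappa=h<n$, identity \eqref{Identity} gives $np+2>2\sigma(p+1)$. So both exponents in \eqref{LinDecay} with $b=a$ are smaller than $-1/p$. By \eqref{gamma} and \eqref{Conv}, the function $M(t):=\sup_{s\leqslant t}\jb{s}^{1/p}\|u(s)\|_{L^r}$ satisfies
\[
M(t)\leqslant C\varepsilon+C\jb{t}^{(p-1)\tau/2}\ln(\ee+t)\,M(t)^p,\qquad M(0)\leqslant C\varepsilon.
\]
As $J\tau<2$, the continuity argument and Lemma \ref{Lem-Local} give $M(T_1)\lesssim\varepsilon$ for small $\varepsilon$. We use H\"older's inequality and \eqref{wLq} with $q=(r/p)'$ for $t\leqslant T_1$, and \eqref{Mass} and \eqref{wrho} for $t\geqslant T_1$:
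\[
\iint F|w|\lesssim\varepsilon^p\int_0^{T_1}\jb{t}^{-1+\beta+p\tau-n/2}\dd t+T_1^{(\beta-n/2)/2}=o(\varepsilon).
\]
Hence $\mathcal A_{\psi}(1)\neq0$ for small $\varepsilon$, and we fix such an $\varepsilon$. By \eqref{Amplitude}, $R^{-\beta}\iint_{\Omega_R}F$ is bounded away from zero for large $R$. On $\Omega_R$ we have $d\approx R$. Summing over dyadic $R$, we find $c_{\varepsilon}>0$ such that
\begin{align}\label{LogLower}
\iint_{1\leqslant d\leqslant L}Fd^{-\beta}\geqslant c_{\varepsilon}\ln L\quad\text{for all large}\ L.
\end{align}

\medskip
\noindent\underline{Step 3: Averaging over the scales.}
We now use a self-similar test function, as in the critical case for waves \cite{ZH,ISW}. Choose a new $\psi\in\mathcal S_0\setminus\{0\}$, radial and with $\widehat\psi\geqslant0$, and put
\begin{align}\label{Phi}
\Phi:=\int_0^{+\infty}\rho^{-\beta}w_{\rho}\,\frac{\mathrm d\rho}{\rho},\qquad\Phi_L:=\int_1^L\rho^{-\beta}w_{\rho}\,\frac{\mathrm d\rho}{\rho}.
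\end{align}
From \eqref{wrho} and $0<\beta<n/2$ we get
\begin{align*}
|\Phi_L|&\lesssim1&&\text{if}\ \ d\leqslant1,\\
|\Phi_L-\Phi|&\lesssim d^{-n/2}+L^{-\beta}&&\text{if}\ \ 1\leqslant d\leqslant L,\\
|\Phi_L|&\lesssim L^{n/2-\beta}d^{-n/2}&&\text{if}\ \ d\geqslant L.
\end{align*}
By \eqref{Mass}, the integral of each right-hand side against $F$ over the corresponding region is bounded uniformly in $L$. Moreover, $|B(w_{\rho})|\lesssim1$ for $\rho\geqslant1$. Therefore
\[
\iint_{1\leqslant d\leqslant L}F\Phi=\int_1^L\mathcal A_{\psi}(\rho)\,\frac{\mathrm d\rho}{\rho}+O(1).
\]
By Lemma \ref{Lem-Positive} in the appendix, $\operatorname{Re}(\zeta\Phi)\gtrsim d^{-\beta}$ for a constant $\zeta$ of modulus one. H\"older's inequality and \eqref{Summable} then give
\[
\iint_{1\leqslant d\leqslant L}Fd^{-\beta}\lesssim1+(\ln L)^{1/p'}.
\]
This contradicts \eqref{LogLower} as $L\to+\infty$, which proves Theorem \ref{Thm-Crit} (i).

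\subsubsection{The case $p=\pK$}
Here $\kappa=n$, so \eqref{Test} gives $\iint F<+\infty$. Take $\phi=\chi(t/R^{\sigma})^{\ell}\varphi(x/(LR))$ in \eqref{Weak}. Since $(n+\sigma)/p'=2\sigma$, H\"older's inequality yields
\[
\varepsilon\int_{\R^n}u_1\varphi\Big(\frac{x}{LR}\Big)\dd x\lesssim L^{n/p'}\Big(\iint_{t\geqslant R^{\sigma}}F\Big)^{1/p}+L^{n/p'-2\sigma}\Big(\iint F\Big)^{1/p}.
\]
Letting first $R\to+\infty$ and then $L\to+\infty$, we obtain $P_{u_1}\leqslant0$. This contradiction proves Theorem \ref{Thm-Crit} (ii).\qed

\section{Final remarks on the two blow-up mechanisms}
For $n\leqslant\bar n(\sigma)$ the threshold is set by the mean of the initial velocity. For $n>\bar n(\sigma)$ it is set by the mean that the dispersive part of the solution generates through the nonlinearity. A transfer from the wave cone to a parabolic scale also appears in the work of Georgiev and Kita \cite{GK} on Nakao's problem, where it takes place between two equations. Here it takes place between two frequency zones of one equation. Table \ref{Table} shows the effect for plates.

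\begin{table}[h!]
\centering
\caption{Exponents for $u_{tt}+\Delta^2u=|u|^p$}\label{Table}
\medskip
\begin{tabular}{ccccccc}
\toprule
&$n=3$&$n=4$&$n=5$&$n=6$&$n=7$&$n\to+\infty$\\
\midrule
$\pK$&$5$&$3$&$\frac73$&$2$&$\frac95$&$1+\frac4n+O(n^{-2})$\\[0.5em]
$\pc$&$5$&$3$&$\frac{11+\sqrt{161}}{10}$&$1+\frac{2}{\sqrt3}$&$2$&$1+\frac8n+O(n^{-2})$\\
\bottomrule
\end{tabular}
\end{table}

Three points are not settled here, and none of them affects the value of $\pc$.
\begin{itemize}
\item When $p_*>\pK$, we decide the endpoint $p=p_*$ only for plates with $n\leqslant13$. This restriction comes from Lemma \ref{Lem-Positive}.
\item We do not determine the exact order of the lifespan when $p=\pc$ or $np+2=2\sigma(p+1)$.
\item We do not treat the energy-supercritical powers that violate \eqref{Upper-p}; see Remark \ref{Rem-Large}.
\end{itemize}

\appendix
\section{A positive self-similar solution of the free plate equation}
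\begin{lemma}\label{Lem-Positive}
Let $5\leqslant n\leqslant13$, and let $\beta$ and $\Phi$ be given by \eqref{beta} and \eqref{Phi}. There is $\zeta\in\mathbb C$ with $|\zeta|=1$ such that
\[
\operatorname{Re}\big(\zeta\Phi(t,x)\big)\gtrsim(|x|+\sqrt t)^{-\beta}\quad\text{for}\ \ t>0,\ x\in\R^n.
\]
\end{lemma}
\begin{proof}
By \eqref{wrho}, the function $\Phi$ is $O(d^{-\beta})$ and is continuous for $t\geqslant0$ away from the origin. Its Fourier transform in $x$ is
\[
\ee^{-it|\xi|^2}\int_0^{+\infty}\rho^{n-\beta}\widehat\psi(\rho\xi)\,\frac{\mathrm d\rho}{\rho}=c\,\ee^{-it|\xi|^2}|\xi|^{\beta-n},\qquad c>0.
\]
So $\Phi$ is a positive multiple of $\ee^{it\Delta}|x|^{-\beta}$, a function studied in \cite{CW}. We write $|x|^{-\beta}$ as a positive multiple of $\int_0^{+\infty}\ee^{-s|x|^2}s^{\beta/2-1}\dd s$, apply $\ee^{\tau\Delta}$ with $\tau>0$, and substitute $y=4\tau s/(1+4\tau s)$. Continuing analytically to $\tau=it$, we obtain, with $c'>0$,
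\[
\Phi(t,x)=c'\ee^{-i\pi\beta/4}t^{-\beta/2}H\Big(\frac{|x|^2}{4t}\Big),\qquad H(z):=\int_0^1\ee^{izy}g(y)\dd y,
\]
where $g(y):=y^{\beta/2-1}(1-y)^{\kappa/2-1}$. Clearly $H(0)>0$. By the continuity of $\Phi$ at $t=0$, $|x|=1$, the function $z^{\beta/2}H(z)$ tends to a positive multiple of $\ee^{i\pi\beta/4}$ as $z\to+\infty$. We claim that $\operatorname{Im}H(z)>0$ for all $z>0$.

\medskip
\noindent\underline{The case $5\leqslant n\leqslant9$.} Here $\beta<2<\kappa$, so $g'<0$ on $(0,1)$ and $g(1)=0$. Hence
\[
\operatorname{Im}H(z)=\int_0^1\big(-g'(s)\big)\frac{1-\cos(zs)}{z}\dd s>0.
\]

\noindent\underline{The case $10\leqslant n\leqslant13$.} We argue as in Askey's criterion for radial positive definite functions \cite{Askey}. Here $\beta<4$ and $\kappa=n-\beta>6$. So $G(y):=g(y)/y$ vanishes at $y=1$ together with its first two derivatives, and $G'''<0$ on $(0,1)$ by the Leibniz rule. Thus $G(y)=\frac12\int_y^1(-G'''(s))(s-y)^2\dd s$, and Fubini's theorem gives
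\begin{align*}
\operatorname{Im}H(z)&=\frac12\int_0^1\big(-G'''(s)\big)\int_0^sy(s-y)^2\sin(zy)\dd y\dd s\\
&=\frac{1}{z^4}\int_0^1\big(-G'''(s)\big)\big(2zs+zs\cos(zs)-3\sin(zs)\big)\dd s.
\end{align*}
The last bracket is positive for $zs>0$. Indeed, $\theta-\frac{3\sin\theta}{2+\cos\theta}$ vanishes at $\theta=0$, and its derivative is $\big(\frac{1-\cos\theta}{2+\cos\theta}\big)^2$. The claim follows.

\medskip
Consequently $|H(z)|\approx\jb{z}^{-\beta/2}$. Since $0<\beta<4$, the function $\arg H$ extends continuously to the compact interval $[0,+\infty]$ with values in $[0,\pi)$. Its maximum $\vartheta$ is therefore less than $\pi$, and
\[
\operatorname{Re}\big(\ee^{-i\vartheta/2}H(z)\big)\geqslant\cos(\vartheta/2)\,|H(z)|\gtrsim\jb{z}^{-\beta/2}.
\]
The lemma holds with $\zeta=\ee^{i\pi\beta/4-i\vartheta/2}$.
\end{proof}

\end{document}
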